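\documentclass{llncs}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{times}

\let\doendproof\endproof
\renewcommand\endproof{~\hfill\qed\doendproof}

\title{Six Pages Suffice for 3-Connected 1-Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
A \textit{book embedding} of a graph orders its vertices along a spine and distributes its edges
over \textit{pages}, so that edges sharing a page do not cross. The least possible number of
pages is the \textit{book thickness}. We study this parameter for \textit{1-planar} graphs, the
graphs having a drawing with at most one crossing on each edge. Alam, Brandenburg and Kobourov
gave a bound of 12 for 3-connected 1-planar graphs, and the best published bound is 10.
We prove that every 3-connected 1-planar graph has a book embedding on 6 pages. This includes
all optimal 1-planar graphs, which need at least 4 pages. The proof replaces the usual peeling
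into levels by Tutte paths.
\end{abstract}

\section{Introduction}

Book embeddings model the processing of a graph with stacks, and they appear in graph drawing,
VLSI design and sorting. A $k$-page book embedding of a graph consists of a cyclic order of the
vertices and a coloring of the edges with $k$ colors, the pages, such that no two edges of the
same color have alternating end-vertices. The book thickness is the smallest $k$ for which such
an embedding exists.

For planar graphs this parameter is well understood. Bernhart and Kainen~\cite{BK79} showed that
two pages suffice exactly for the subgraphs of planar Hamiltonian graphs. Buss and
Shor~\cite{BS84} embedded all planar graphs on nine pages, and Yannakakis~\cite{Y89} on four.
Four pages are sometimes necessary~\cite{BKKPRU20,Y20}.

Much less is known for the 1-planar graphs, introduced by Ringel~\cite{R65}. The first constant
bound, 39, is due to Bekos \textit{et al.}~\cite{BBKR17}. Alam, Brandenburg and
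Kobourov~\cite{ABK15} gave bounds of 12 for 3-connected and 16 for general 1-planar graphs, and
noted that four pages suffice when the uncrossed edges contain a Hamiltonian cycle. Later work
on $k$-framed and $k$-map graphs~\cite{BDGGMR20,B20} led to 11 pages, and
Brandenburg~\cite{B23} reached 10. All of these general bounds come from peeling the graph into
levels. The best lower bound is four.

In this paper we prove that 3-connected 1-planar graphs have book thickness at most 6. This
halves the bound of~\cite{ABK15} for these graphs, and is four below the bound of~\cite{B23}.
We do not determine whether the truth is 4, 5 or 6, and our proof does not cover all 1-planar
graphs with separation pairs.

We follow a Tutte path of uncrossed edges along the spine and give three pages to each of its two
sides. What the path misses is enclosed by triangles, which are drawn recursively. Recursing on
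separating triangles around a Hamiltonian cycle goes back to Buss and Shor~\cite{BS84}, and
coloring edges by stars to Ganley and Heath~\cite{GH01}. The new difficulty is that the sides of
our triangles may be crossed, so that single edges enter a triangle from outside. Most of the
work goes into two layouts of a triangle that control the pages of these edges.

\section{Preliminaries}

All drawings are on the sphere. An uncrossed edge is called \emph{planar}, and the planar edges
form the \emph{skeleton}. A simple 1-planar graph with a fixed drawing is \emph{full} if every
face of its skeleton is bounded by a 3-cycle or a 4-cycle, and its crossed edges are exactly the
two \emph{diagonals} of each face of length four. Such a face is a \emph{kite}, and each of its
diagonals is the \emph{partner} of the other. The following normal form is essentially
known~\cite{R65,ABK13}.

\begin{lemma}\label{lem:full}
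Every 3-connected 1-planar graph is a spanning subgraph of a full graph.
\end{lemma}
\begin{proof}
Take a 1-planar drawing with the fewest crossings; then crossing edges have no common end.
Surround each crossing by four planar edges routed close to it, allowing parallel edges. The
other faces are bounded by cycles, since the graph is 2-connected. Triangulate those of length at
least four. No added edge is parallel to a crossed edge, as that edge could otherwise be redrawn
without its crossing. Two parallel planar edges form a closed curve that no edge crosses. By
3-connectivity one side of it contains no vertex, so the two edges can be identified.
\end{proof}

From now on $G$ is a full graph. A \emph{polygon} is a closed disk bounded by a cycle of $G$
whose edges do not cross each other. The vertices and edges of this cycle are its \emph{corners}
and \emph{sides}. The other vertices and edges contained in the disk are \emph{inner}, and an
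inner edge between two corners is a \emph{chord}. If a side is a diagonal, then the polygon
contains one half of its kite. The third vertex of this half is the \emph{port} of the side, and
the part of the partner between the port and the crossing is the \emph{stub} at the side.
The \emph{faces} of a polygon are the faces of the skeleton inside it, together with these
half-kites. A polygon with three corners is a \emph{triangle}; it is a \emph{box} if it has an
inner vertex, and \emph{empty} otherwise. An empty triangle is a triangular face or a half-kite,
so at most one of its sides is a diagonal. Since $G$ is simple, triangles have no chords.

Call a polygon \emph{sliced} if every component of the skeleton on its inner vertices is joined
by planar edges to at most three corners.

\begin{lemma}\label{lem:slice}
The inner vertices of a box induce a connected subgraph of the skeleton, which is joined to all
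three corners by planar edges. A maximal set of pairwise non-crossing chords cuts a sliced
polygon into triangles.
\end{lemma}
\begin{proof}
Consider a polygon without chords, and delete one diagonal from each kite contained in it. This
leaves a chordless triangulated disk. Either it is a single triangle, or its inner vertices
induce a connected graph that is adjacent to every corner. Every deleted diagonal has an inner
end, so every remaining inner diagonal can be replaced by two planar edges through an inner
vertex. The first claim follows. For the second, apply the same argument to each of the chordless
polygons cut out by the chords.
\end{proof}

A path or cycle $P$ in a plane graph $H$ is \emph{Tutte} if every component of $H-V(P)$ has at
most three neighbors on $P$, and at most two if it contains a vertex of the outer face of $H$.

\begin{lemma}[Thomassen~\cite{T83}; Thomas and Yu~\cite{TY94}, Sanders~\cite{S96}]
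\label{lem:tutte}
Let $H$ be a connected plane graph.
\begin{enumerate}
\item[(a)] If $u\ne v$ and an edge $e$ lie on the outer face, and some $u$--$v$ path contains
$e$, then some Tutte path from $u$ to $v$ contains $e$.
\item[(b)] Any one, two or three edges that lie on the outer face and in a common 2-connected
block are contained in a Tutte cycle.
\end{enumerate}
\end{lemma}

The cited theorems treat 2-connected graphs; see also~\cite{SS18}. The form above follows by
applying them to each block between $u$ and $v$, or to the given block, since the rest of $H$ is
attached to these blocks at single vertices.

\section{Book Embeddings of 3-Connected 1-Planar Graphs}

We use six colors. Put a \emph{mark} $[uv]$ on each side $uv$ of a polygon, at the crossing if
$uv$ is a diagonal. A stub is treated as an edge from the port to the mark. A \emph{layout} of
the polygon is a cyclic order of its vertices and marks, with corners and marks in their boundary
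order, and a coloring of its inner edges and stubs in which no two edges of the same color
cross. Sides are colored only where we say so. We omit marks of planar sides when they play no
role, and a condition on the stub at a planar side is void. An edge \emph{leaves} an interval if
exactly one of its ends lies in it. A side $uv$ is \emph{clear} if $u,[uv],v$ are consecutive.
Besides reversing the order, we use two operations.

\smallskip\noindent
\textbf{Gluing.} Let polygons $D$ and $D'$ meet in a common side $uv$. Suppose that their stubs
at $uv$ have the same color and that $uv$ is clear in $D'$. To \emph{glue $D'$ into $[uv]$},
replace this mark in the layout of $D$ by the sequence of all points of $D'$ other than
$u,[uv],v$, and join the two stubs. For $x\in\{u,v\}$, let $I_x$ be the interval between $x$ and
$[uv]$ in $D$. Every new crossing is between an edge of $D'$ at $x$ and an edge of $D$ that
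leaves $I_x$ and does not end at $x$. In particular, there is none if $uv$ is also clear in $D$.
The edge $uv$ itself can cross only its partner and edges leaving $I_u$ or $I_v$.

\smallskip\noindent
\textbf{Swapping.} If a point $x$ is swapped with an adjacent interval $I$, then every new
crossing is between an edge at $x$ and an edge that leaves $I$ and does not end at $x$.

\smallskip
Consider a box with corners $i,j,k$, where $i$ is distinguished as the \emph{apex}. It is
\emph{blocked at $j$} if it has an inner vertex $s$ such that $si$ and $sj$ are planar edges,
$sk$ is an edge, the triangle $isk$ is a box, and
\begin{itemize}
\item $s$ is the port of $ij$ (\emph{type 1}), or
\item $sk$ is crossed by an edge at $j$ (\emph{type 2}).
\end{itemize}
Blocking at $k$ is defined symmetrically. A box blocked at both $j$ and $k$ is
\emph{doubly blocked}.

\begin{lemma}\label{lem:double}
A doubly blocked box contains a kite $(j,s,u,k)$ such that $is$ and $iu$ are planar edges.
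\end{lemma}
\begin{proof}
Let $s$ and $u$ witness blocking at $j$ and at $k$. If $s=u$, then $sk$ is planar, so $s$ is the
port of $ij$ and the triangle $iuj$ is empty, a contradiction. Hence $s\neq u$. As $ui$ and $uk$
are planar, $u$ lies inside the triangle $isk$. Thus $uj$ crosses $sk$.
\end{proof}

The next two lemmas are the core of the proof. In both, a box with corners $i,j,k$ and set $X$ of
inner vertices is drawn in the order
\begin{equation}\label{eq:order}
i,\ [ij],\ j,\ X,\ [jk],\ k,\ [ki].
\end{equation}
When three colors are declared to be the \emph{own} colors of a layout, the other three colors,
and the edges that have them, are \emph{foreign}.

\begin{lemma}[open layout]\label{lem:open}
Let $\alpha,\beta,\gamma,\delta$ be distinct colors. Every box has a layout with
order~\eqref{eq:order} in which the edges at $i$ and the stub at $ki$ have color $\alpha$, the
edges at $k$ have color $\beta$, the stub at $jk$ has color $\delta$, and the stub at $ij$ has a
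prescribed color from $\{\alpha,\gamma\}$.
\end{lemma}

\begin{lemma}[closed layout]\label{lem:closed}
Let $\alpha,\beta,\gamma$ be the own colors. Consider layouts of a box with
order~\eqref{eq:order} in which the edges at $i$ and the stub at $jk$ have color $\alpha$, the
edges at $k$ have color $\alpha$ or $\beta$, the edges at $j$ use at most one foreign color, and
the stub at $ij$ has a prescribed color from $\{\alpha,\beta\}$.
\begin{enumerate}
\item[(i)] If the box is not blocked at $j$, there is such a layout in which the stub at $ki$ has
color $\beta$.
\item[(ii)] If the box is blocked at $k$, or is blocked at $j$ with type 2, there is such a layout
in which the stub at $ki$ has color $\alpha$.
\end{enumerate}
\end{lemma}

We prove the two lemmas together by induction on $|X|$. Section~\ref{sec:sectors} draws sliced
polygons, assuming both lemmas for all boxes contained in the polygon.
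Section~\ref{sec:boxes} carries out the induction step.

\subsection{Drawing Sectors}\label{sec:sectors}

A \emph{sector} is a sliced polygon with corners $w,v_1,\ldots,v_t$ in which the path
$v_1\ldots v_t$, the \emph{rim}, consists of planar edges. We call $w$ its \emph{apex}. A single
edge $wv_1$ counts as a sector without stubs. Cut the sector into triangles by
Lemma~\ref{lem:slice}. The triangles $wvv'$ at $w$, with $v$ before $v'$ on the rim, are its
\emph{pieces}, and $w$ is their apex. Their sides at $w$ are \emph{spokes}. A piece together with
the polygon bounded by $vv'$ and the rim from $v$ to $v'$ is a \emph{strip}.

Sectors are drawn with own colors $a,b,f$ in the order
\[
w,\ Z,\ [wv_1],\ v_1,\ \ldots,\ v_t,\ [wv_t].
\]
The interval $Z$ is the \emph{reserve}. All other inner vertices lie in the \emph{gaps}, the open
intervals between consecutive rim vertices. A \emph{closed gap} includes its two ends. In all our
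layouts, each foreign edge lies within a closed gap, or within an interval outside the gaps, such
as $Z$, that is never split afterwards.

A layout is \emph{tidy} if the rim edges are colored and one end of each gap can be named its
\emph{owner} so that:
\begin{enumerate}
\item[(T1)] the foreign edges in the closed gap avoid the other end, and those at the owner all
have the same color;
\item[(T2)] every edge that leaves the gap and has the color of the rim edge of this gap ends at
the owner.
\end{enumerate}
A layout \emph{fits} a given choice of owners if, in each closed gap, its foreign edges at the
chosen owner all have the same color. By (T1), a tidy layout fits every choice of owners.

\begin{lemma}\label{lem:merge}
Let $\Gamma_1$ and $\Gamma_2$ be layouts with complementary own colors that share only the
vertices of a common rim. Suppose that $\Gamma_1$ is tidy, and that $\Gamma_2$ fits its owners
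and leaves the rim edges uncolored. After permuting foreign colors of $\Gamma_2$, the two can be
merged into one layout. Outside the gaps they may be interleaved in any way that does not split
the intervals carrying foreign edges.
\end{lemma}
\begin{proof}
In each gap, put the vertices of $\Gamma_1$ next to the owner, followed by those of $\Gamma_2$.
Permute the foreign colors of $\Gamma_2$ within the closed gap so that its foreign edges at the
owner get the color of the rim edge. Own edges of different layouts have different colors. A
foreign edge spans only vertices of its own layout, unless it is one of these edges at an owner.
Such an edge crosses only those edges of $\Gamma_1$ that leave the gap and do not end at the
owner, and by (T2) they have other colors.
\end{proof}

\begin{lemma}\label{lem:reserve}
Every sector has a tidy layout, with all sides colored, in which the edges at $w$ have color $a$,
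both stubs have color $b$, and every gap is owned by its left end. Every edge leaving $Z$ either
ends at $w$ or has color $b$ or $f$; hence $Z$ may be swapped with $w$.
\end{lemma}
\begin{proof}
We use induction on $t$. The case $t=1$ is trivial. We first draw each strip, with piece $T=wvv'$.

\smallskip\noindent
\textbf{Case 1: $T$ is not blocked at $v$.}
If $T$ is a box, take the closed layout~(i) with $(i,j,k)=(w,v,v')$ and
$(\alpha,\beta,\gamma)=(a,b,f)$, with color $b$ for the stubs at both spokes. If $T$ is empty,
color its stub, if any, by the same rule: $a$ at $vv'$, and $b$ at a spoke.

Regard the rest of the strip as a sector with apex $v$. Draw it by induction with color $f$ at
the apex and color $a$ for the stubs, and glue it into $[vv']$. Its edges at $v$, including $vv'$,
have color $f$, while the edges leaving the interior of $T$ end at $v$ or have color $a$ or $b$.
So this is a layout. The gap after $v$ contains the inner vertices of $T$ and the reserve of the
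smaller sector, and its rim edge has color $f$. Thus (T1) and (T2) hold with owner $v$, and they
hold in the other gaps by induction. We call this \emph{drawing the strip from $v$}.

\smallskip\noindent
\textbf{Case 2: $T$ is blocked at $v$,} with witness $s$.
Then $T$ splits into the triangles $T_0=wvs$, $T_1=svv'$ and $T_2=wsv'$, where $T_2$ is a box.
Draw $T_1$ and the rest of the strip from $v$, with $s$ as the apex and with the colors $(f,b,a)$
in place of $(a,b,f)$. As $sv$ is planar, $T_1$ can be blocked at $v$ only with type 2. If it is,
use the closed layout~(ii) for $T_1$; the stub at $sv'$ then has color $f$ instead of $b$.

Take the reversed open layout of $T_2$ with $(i,j,k)=(v',s,w)$ and
$(\alpha,\beta,\gamma)=(b,a,f)$. Its order is $w,X_2,s,[sv'],v',[wv']$, the stub at $wv'$ has
color $b$, and we choose the stub at $sv'$ to match that of $T_1$. Glue along $sv'$, which is
clear in both layouts. Give $sv'$ a color from $\{b,f\}$ that its partner does not have, and give
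$sv$ color $f$.

If $T_0$ is a box, take its open layout with $(i,j,k)=(v,s,w)$ and $(\alpha,\beta)=(b,a)$. Swap
$w$ with the interval $[wv],v$, which gives the order $w,s,X_0,[wv],v$. If $T_0$ is empty, let
$X_0=\emptyset$ and color its stub $b$. Insert $X_0,[wv]$ right after $s$. The result is
\[
w,\ X_2,\ s,\ X_0,\ [wv],\ v,\ \ldots,\ v',\ [wv'].
\]
The edges from $X_0$ to $s$, $[wv]$ or $v$ span only points of $T_0$. The edges from $X_0$ to $w$,
and the edges $ws$ and $wv$, receive color $a$; outside the layout of $T_0$ they cross only edges
of color $b$ or $f$. So the strip has a layout as required, with reserve $X_2,s,X_0$.

\smallskip
Finally, go through the strips from left to right, and glue the part drawn so far into the mark
of the left spoke of the next strip. New crossings are between edges at $w$ and edges of color
$b$ or $f$ leaving a reserve. All spokes get color $a$.
\end{proof}

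A reserve is not always affordable, because it may separate $w$ from a mark. The next three
lemmas avoid this. In all of them, edges at $w$ include the sides at $w$, except that a diagonal
$wv_1$ is left uncolored when its stub has color $a$ in Lemmas~\ref{lem:direct}
and~\ref{lem:free}.

\begin{lemma}\label{lem:direct}
Let $c\in\{a,b\}$. Every sector has a tidy layout in which the edges at $w$ have color $a$, the
stub at $wv_1$ has color $c$, the stub at $wv_t$ has color $b$, and the reserve lies between
$[wv_t]$ and $w$. The reserve can be taken empty if no piece is doubly blocked, and for $c=a$
also if only the first piece is.
\end{lemma}
\begin{proof}
A strip whose piece $wvv'$ is not doubly blocked can be drawn from $v$ as in Case~1 above, or
symmetrically from $v'$. Both spokes are then clear and their stubs have color $b$.

Any strip can also be drawn with clear spokes so that the stub at $wv$ has color $a$ and the stub
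at $wv'$ has color $b$. If the piece is not blocked at $v$, draw from $v$ and prescribe color
$\alpha$ for the stub at $ij$. Otherwise draw from $v'$, using the closed layout~(ii) with
$(i,j,k)=(w,v',v)$.

Gluing such strips proves the second statement. For the first, use Lemma~\ref{lem:reserve} and
swap $Z$ with $w$ if $c=b$. If $c=a$, do so for the sector without its first strip, and glue in
the first strip drawn as just described.
\end{proof}

\begin{lemma}\label{lem:flex}
Every sector has a tidy layout with empty reserve in which the edges at $w$ have color $a$ or
$f$, the stub at $wv_1$ has color $a$, and the stub at $wv_t$ has color $b$.
\end{lemma}
\begin{proof}
Cut along the left spokes of all doubly blocked pieces, obtaining sectors $D_1,\ldots,D_r$. Put
$a_l=a$ for odd $l$ and $a_l=f$ for even $l$. Draw $D_l$ by Lemma~\ref{lem:direct} with empty
reserve, using $a_l$ for the edges at $w$ and for the first stub. For the last stub use $a_{l+1}$,
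or $b$ if $l=r$. Glue these layouts. If the first spoke of $D_l$ is a diagonal, it gets color
$a_{l-1}$, and it crosses only its partner, which has color $a_l$.
\end{proof}

\begin{lemma}\label{lem:free}
Suppose that a sector has a rim edge $su$ such that $ws$ and $wu$ are planar edges of the sector,
and that no piece before $ws$ is doubly blocked. Let owners be chosen for all gaps. Then there is
a layout with empty reserve, and with $su$ uncolored, that fits these owners, in which the edges
at $w$ have color $a$, the stub at $wv_1$ has any prescribed own color, and the stub at $wv_t$ has
color $b$.
\end{lemma}
\begin{proof}
Draw the sector before $ws$ by Lemma~\ref{lem:direct} with empty reserve. It has no last stub, so
we may exchange $b$ and $f$ there, and its first stub can have any own color. Draw the sector
after $wu$ by Lemma~\ref{lem:reserve}, with reserve $Z$. Let $Y$ be the set of inner vertices of
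the triangle $wsu$. If $Y\ne\emptyset$, take an open layout of this triangle with $i=w$ and
$\alpha=a$, in which $k$ is the owner of the gap $su$ and $\beta$ is foreign.

Place $Z$ and $Y$ in this gap, with $Z$ next to the owner. The edges from $Y$ to the other end
span only vertices of $Y$. The remaining edges leaving $Y$ go to $w$ and have color $a$, or go to
the owner and have one foreign color. The edges leaving $Z$ go to $w$ or have color $b$ or $f$.
Hence no two edges of the same color cross.
\end{proof}

\subsection{Drawing Boxes}\label{sec:boxes}

Fix a box with corners $i,j,k$ and inner vertices $X$, and assume Lemmas~\ref{lem:open}
and~\ref{lem:closed} for boxes with fewer inner vertices. Let $H$ be the skeleton on
$X\cup\{j\}$, with $i$ and $k$ in its outer face. It is connected by Lemma~\ref{lem:slice}.
Below we cut the box along a Tutte path or cycle of $H$. Every resulting sector has just one
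corner outside that path or cycle, namely its apex, or none at all. A component joined to such an
apex meets the outer face of $H$, so it has at most two further neighbors. Thus these polygons are
indeed sliced. All boxes in them have fewer than $|X|$ inner vertices.

We will sometimes force an edge $su$, with $is$ and $iu$ planar, into the path or cycle. To do so
we first delete the inner vertices of the triangle $isu$ from $H$, which brings $su$ onto the
outer face. The deleted vertices have only the neighbors $i,s,u$ in the skeleton, so the sector
at $i$ is still sliced.

\subsubsection{Proof of Lemma~\ref{lem:open}}

Name the two remaining colors $\varepsilon$ and $\varepsilon'$. The part of the box on the side of
$i$ gets the own colors $\alpha,\gamma,\varepsilon$, and the part on the side of $k$ gets
$\beta,\delta,\varepsilon'$. Consider the face of the box at the side $ik$.

\smallskip\noindent
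\textbf{Case O1: the face is a triangle $ikx$.}
Call an edge \emph{free} if it lies on a $j$--$x$ path of $H$ and both its ends are joined to $i$
by planar edges. If there are free edges, choose one whose first end is earliest along the
boundary of $H$ facing $i$. Take a Tutte path $P$ from $j$ to $x$, through the chosen edge if
there is one. It is the rim of two sectors $D_i$ and $D_k$ with apices $i$ and $k$. By
Lemma~\ref{lem:double}, a doubly blocked piece of $D_i$ contains a free edge. So $D_i$ has no such
piece before the chosen edge, and none at all if no edge is free.

Draw $D_k$ by Lemma~\ref{lem:reserve} with $(a,b)=(\beta,\delta)$, and swap its reserve $Z$ with
$k$. Draw $D_i$ with empty reserve by Lemma~\ref{lem:free} or~\ref{lem:direct}, with
$(a,b)=(\alpha,\gamma)$ and the prescribed stub at $ij$. If $ik$ is a diagonal, add its stub from
$x$ in color $\alpha$; it spans no vertex of $D_i$. Merge the two layouts by
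Lemma~\ref{lem:merge}, and swap $[jk]$ with $k$, which is harmless as $\delta\neq\beta$. We obtain
the order $i,[ij],j,\ldots,x,Z,[jk],k,[ki]$, as required.

\smallskip\noindent
\textbf{Case O2: the face is a kite $(i,k,z,x)$.}
No other face contains $k$ together with $i$ or $x$, or contains both $i$ and $z$. In particular
the other faces at $i$ provide a walk from $j$ to $x$ in $H-z$. Let $H_0$ be the union of all
$j$--$x$ paths in $H-z$, and let $Q$ be its boundary path facing $k$ and $z$. The face beyond each
edge of $Q$ contains $k$ or $z$, since otherwise its boundary would belong to $H_0$. Let $m$ be
the end of the last edge of $Q$ whose face contains $k$, or $m=j$ if there is none. Then $m\ne x$,
and $m$ is adjacent to $k$ and $z$. The triangle $\Delta=kmz$ has no vertex of $H_0$ inside. If
$mz$ is a diagonal, then its kite avoids $k$, so $\Delta$ is a box.

Take a Tutte path $P$ from $j$ to $x$ in the component of $H-z$ containing them, through an edge
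of $Q$ at $m$. The box splits into the kite, the triangle $\Delta$, and three sectors: $D_i$ with
rim $P$, $D_k$ with rim from $j$ to $m$, and $D_z$ with rim from $m$ to $x$.

Draw $\Delta$ in the order $m,[mz],z,R,k,[km]$, with color $\beta$ for the edges at $k$ and color
$\delta$ for the edges at $m$ and for both stubs. If $\Delta$ is a box, this is its open layout
with $(m,z,k)$ in the roles of $(i,j,k)$; otherwise $R=\emptyset$. Draw $D_z$ by
Lemma~\ref{lem:flex} with $(a,b,f)=(\delta,\beta,\varepsilon')$ and glue it into $[mz]$. Now $x$
is immediately followed by $z$. The edges $kz$ and $kx$ can be colored $\beta$, since they cross
only edges at $z$ from $D_z$, edges at $m$, and stubs, and none of these has color $\beta$. Draw
$D_k$ by Lemma~\ref{lem:reserve} with $(a,b)=(\beta,\delta)$, swap its reserve $Z_k$ with $k$, and
glue the layout of $\Delta\cup D_z$ into $[km]$. The new crossings are between edges at $k$ and
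edges of other own colors leaving $Z_k$. (If $m=j$, there is nothing to glue and $[km]=[jk]$.)
The resulting layout fits every choice of owners along $P$.

Draw $D_i$ by the first statement of Lemma~\ref{lem:direct}, with $(a,b)=(\alpha,\gamma)$, the
prescribed stub at $ij$, and reserve $Z_i$. Merge by Lemma~\ref{lem:merge}, with this tidy layout
as $\Gamma_1$, and swap $[jk]$ with $k$. This gives
\[
i,\ [ij],\ j,\ \ldots,\ x,\ Z_i,\ z,\ R,\ Z_k,\ [jk],\ k,\ [ki].
\]
Finally color $iz$ with $\alpha$. No vertex of $D_i$ lies between $z$ and $i$, and no foreign edge
spans $z$, so $iz$ crosses no edge of its color. \hfill\qed

\subsubsection{Proof of Lemma~\ref{lem:closed}}

As $H-j$ is connected, $j$ lies in a single block $K$ of $H$. Let $Q=j,q,\ldots,t,j$ be the closed
walk around $K$, where $jq$ lies on the face at $ij$ and $tj$ on the face at $jk$. Possibly $K$ is
a single edge and $q=t$. The face beyond each edge of $Q$ contains $i$ or $k$, since otherwise its
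boundary would belong to $K$. No face contains all of $i,j,k$.

Let $ym$ be the last edge of $Q$ whose face contains $i$. Then $m\neq j$, the triangle $iym$ is
empty, and $m$ is adjacent to $k$. The triangle $\Delta=imk$ has no vertex of $K$ inside. If $mk$
is a diagonal, then its kite avoids $i$, so $\Delta$ is a box. By planarity, a vertex of $K-j$
joined to $i$ by a planar edge lies on $Q$ no later than $m$, and one joined to $k$ by a planar
edge lies on $Q$ no earlier than $m$.

We distinguish two cases. \textbf{Case C1} consists of statement~(i), and of statement~(ii) when
$\Delta$ is empty. \textbf{Case C2} is statement~(ii) when $\Delta$ is a box. We claim that in
Case~C2 one of the following holds:
\begin{enumerate}
\item[(a)] $m=t$, and $mk$ is a diagonal;
\item[(b)] $mi$ and $mk$ are planar, and $(j,t,m,k)$ is a kite.
\end{enumerate}
A witness for type 2 blocking at $j$ equals $t$ and is joined to $i$ by a planar edge, which
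gives~(a). Now let $u$ witness blocking at $k$. If $u\in K$, then $u=m$. As $\Delta$ is a box, $u$
is not the port of $ik$, so the blocking has type 2 and (b) holds. If $u\notin K$, then $uj$ is a
diagonal whose kite is not contained in $H$. Its partner does not end at $i$, because $iuj$ is a
box. So the kite is $(j,t,u,k)$. The planar path $t,u,i$ separates $k$ from the faces along $Q$
before $t$, and (a) holds.

\smallskip\noindent
\textbf{The cycle.}
Call an edge of $K$ \emph{free} if both its ends precede $m$ on $Q$ and are joined to $i$ by
planar edges. Let $g$ be a free edge whose first end is earliest, or $g=jq$ if there is none. By
Lemma~\ref{lem:tutte}(b), take a Tutte cycle $C$ through $tj$, through $g$, and through $ym$ in
Case~C1 or $mt$ in Case~C2(b). If $K$ is a single edge, let $C$ be this edge. Orient $C$ like
$Q$, and let $P$ be the path along $C$ from $j$ to $t$.

The inside of $C$ is a sector with apex $j$. Draw it by Lemma~\ref{lem:reserve}, using the three
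foreign colors of the box as its own colors, with color $\varphi$ at $j$. In Case~C2 use the
mirror image of that lemma and swap the reserve with $j$. In both cases the reserve forms the
first gap of $P$. This gives a layout $\Gamma_1$ that is tidy along $P$. The first gap is owned by
$j$, and every other gap is owned by its left end in Case~C1 and by its right end in Case~C2. It
remains to draw the outside of $C$, with own colors $\alpha,\beta,\gamma$, so that it fits these
owners.

Let $D_i$ be the sector with apex $i$ whose rim runs along $P$ from $j$ to $y$ in Case~C1, and to
$m$ in Case~C2. We draw it with empty reserve, color $\alpha$ at $i$, the prescribed first stub,
and last stub of color $\gamma$. By Lemma~\ref{lem:double}, every doubly blocked piece of $D_i$
contains a free edge. So Lemma~\ref{lem:free} applies if $g$ is free. Otherwise apply
Lemma~\ref{lem:direct} with $c=\alpha$. Then a stub at $ij$ starts at $q$, which directly follows
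$j$, so it may also be colored $\beta$.

\smallskip\noindent
\textbf{Case C1.}
Extend the layout of $D_i$ by the empty triangle $iym$, placing $m$ after $y$. At most one side
of this triangle is a diagonal. If it is $im$, there is a stub from $y$. If it is $iy$ and
$y\ne j$, extend the last stub of $D_i$ to $m$, and call this edge of color $\gamma$ the
\emph{guard}. If it is $iy=ij$, the stub at $ij$ starts at $m$ and gets its prescribed color.

Next draw $\Delta$ in the order $i,[im],R,m,[mk],k,[ki]$. If $\Delta$ is empty, then
$R=\emptyset$; a stub at $ki$ gets the required color, and a stub at $im$ is an edge at $k$ and
gets color $\beta$. If $\Delta$ is a box, take its reversed open layout with $(k,m,i)$ in the
roles of $(i,j,k)$. We choose color $\alpha$ for the edges at $i$, color $\beta$ for the edges at
$k$ and the stub at $ki$, and a foreign color for the stub at $im$. The stub at $mk$ gets color
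$\beta$ if $m\ne t$, and $\gamma$ if $m=t$.

Glue $D_i\cup iym$ into $[im]$, matching the stub colors, and color $im$ with $\alpha$. A conflict
can arise only if $\Delta$ is a box, between an edge leaving $R$ and either the stub at $ij$
starting at $m$ or the guard. In the first situation $m$ witnesses type 1 blocking at $j$. In the
second, the edge leaving $R$ has color $\gamma$, so $m=t$ and $mk$ is a diagonal whose partner
ends at $j$. Moreover $im$ is planar, as $iy$ is a diagonal. Thus $m$ witnesses type 2 blocking
at $j$. Both are excluded in~(i).

If $m\neq t$, draw the sector with apex $k$ and rim from $m$ to $t$ by Lemma~\ref{lem:flex}, with
$(a,b,f)=(\beta,\gamma,\alpha)$, and glue it into $[mk]$. If $m=t$, color $mk$ with $\alpha$. Only
the empty triangle $ktj$ is left. If $kt$ is a diagonal, its stub has color $\gamma$, and we
extend it to $j$ by swapping its mark with the interval $k,[ki],i,[ij]$. All edges leaving this
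interval have color $\alpha$ or $\beta$, so no conflict arises. If $jk$ is a diagonal, its stub
joins $t$ to a mark right after $t$, and we color it $\alpha$.

In the gap $ym$, at most one foreign edge ends at the owner $y$. So the layout fits the owners of
$\Gamma_1$.

\smallskip\noindent
\textbf{Case C2.}
Take the open layout of $\Delta$ with $(i,m,k)$ in the roles of $(i,j,k)$ and with the given
colors $\alpha,\beta,\gamma$. Its order is $i,[im],m,R,[mk],k,[ki]$. The stub at $ki$ has color
$\alpha$, and we choose $\gamma$ for the stub at $im$ and $\delta=\varphi$ for the stub at $mk$.
Glue $D_i$ into $[im]$, which is clear, and color $mk$ with $\beta$.

In subcase~(a), the interval $m,R,[mk]$ begins at the last vertex of $P$ and lies outside the
gaps. After merging with $\Gamma_1$, we extend the stub at $mk$ to $j$ by swapping its mark with
$k,[ki],i,[ij]$, as above.

In subcase~(b), put $t$ in the place of $[mk]$, color $tk$ with $\beta$, and color $jm$ with
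$\gamma$. The edge $jm$ crosses only edges at $i$ and the stub at $ij$. The set $R$ lies in the
gap $mt$, and no foreign edge ends at its owner $t$. So the layout fits the owners of $\Gamma_1$.

\smallskip\noindent
\textbf{Merging.}
In both cases Lemma~\ref{lem:merge} gives a layout with order~\eqref{eq:order}. The foreign edges
at $j$ are the edges of $\Gamma_1$ at $j$, the edges at the owner $j$ in the first gap, and the
extended stub of Case~C2(a). All of them have color $\varphi$. The other requirements hold by
construction. \hfill\qed

\subsection{Drawing 3-Connected 1-Planar Graphs}

The induction is complete, and the main result follows from a single open layout.

\begin{theorem}\label{th:main}
Every full graph, and hence every 3-connected 1-planar graph, has a book embedding on 6 pages.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:full} it suffices to treat a full graph $G$, and we may assume that it has at
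least four vertices. Choose an empty triangle $ijk$, where $jk$ is its diagonal side if it has
one. The complementary disk is a box; take its open layout. The sides $ij$ and $ki$ join
consecutive vertices and can have any color. If $jk$ is a diagonal, swap $[jk]$ with $k$ and
extend its stub, of color $\delta$, to $i$. Give $jk$ color $\beta$. It crosses only edges at
$i$, which have color $\alpha$ or $\delta$. Now every edge of $G$ is colored.
\end{proof}

An \emph{optimal} 1-planar graph has $n$ vertices and $4n-8$ edges. Such a graph is a
3-connected quadrangulation with both diagonals added to each face (see~\cite{Su10}), so it is
full. Three pages hold at most $4n-9$ edges~\cite{BK79}.

\begin{corollary}
The book thickness of every optimal 1-planar graph is 4, 5 or 6.
\end{corollary}

\section{Book Embeddings without 3-Connectivity}

Connectivity was used only to reach a full graph, and this step can also succeed for other
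reasons. A graph is \emph{NIC-planar} if it has a 1-planar drawing in which any two pairs of
crossing edges share at most one vertex.

\begin{corollary}
Every NIC-planar graph has a book embedding on 6 pages.
\end{corollary}
\begin{proof}
We may assume that crossing edges have no common end and that the graph is connected, with at
least three vertices. Surround each crossing by four planar edges, and delete older copies of
these edges. No such edge is crossed or belongs to two kites, because two crossings share at most
one vertex. In every other face, add a cycle with one new vertex for each edge of the boundary
walk, joined to the ends of that edge, and add a center joined to this cycle. The result is a full
graph, and Theorem~\ref{th:main} applies.
\end{proof}

\section{Conclusion}

We showed that 3-connected 1-planar graphs have book embeddings on 6 pages, improving the bounds
of 12 in~\cite{ABK15} and 10 in~\cite{B23} for these graphs. Two gaps remain. First, at a
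separation pair two kites may need parallel copies of a planar edge, with further vertices between
the copies, and our layouts provide no place for these vertices. Do six pages suffice for all
1-planar graphs? Second, the lower bound is still four. Is there a 1-planar graph, or even an
optimal one, that needs five pages?

\end{document}
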